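\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\newtheorem{fact}[theo]{Fact}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\RC}{RC}

\title[Recursively saturated real closed fields]{A short proof of the
valuation theoretic characterization of recursively saturated real closed
fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of D'Aquino, Kuhlmann and Lange
\cite{dkl} that characterizes the recursively saturated real closed fields by
means of the natural valuation and a Scott set. Unlike the original argument,
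it is independent of the theorem of Harnik and Ressayre \cite{hr} on divisible
ordered abelian groups, and it finds the required pseudo Cauchy sequences by a
direct search.
\end{abstract}

\maketitle

\section{Introduction}

The following weak form of saturation goes back to Barwise and Schlipf.

\begin{dfn}[\cite{bs}]
Let $\M$ be a structure in a computable language. We call $\M$
\emph{recursively saturated} if it realizes every finitely satisfiable set
$\tau(x,\bar a)$, where $\bar a$ is a finite tuple from $\M$ and
$\tau(x,\bar y)$ is a computable set of formulas.
\end{dfn}

\noindent
Valuation theoretic criteria for $\kappa$-saturation were found in \cite{sgr}
for divisible ordered abelian groups and in \cite{kkmz} for real closed fields.
Their counterparts for recursive saturation are due to Harnik and Ressayre
\cite{hr} for groups and to D'Aquino, Kuhlmann and Lange \cite{dkl} for fields.
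See \cite{dklm} for an application of the latter, and \cite{tan} for related
work on restricted analytic fields. Here we give a simpler proof of the field
theorem, stated below as Theorem~\ref{main}.

There are two main changes to the proof in \cite{dkl}. (All comparisons refer
to the arXiv version.) First, that proof relies on the Harnik--Ressayre
theorem, and it obtains the saturation of the value group by passing to a
valuation basis, completing a type and coding the resulting cut. We lift an
arbitrary partial type directly to the multiplicative group of the field, and
add formulas which force the valuation to preserve it (Section~\ref{groups}).
No structure theory of ordered groups is then needed. Second, in the immediate
case \cite{dkl} builds a tree of approximations, proves it infinite, and
extracts a pseudo Cauchy sequence from a path. We observe that a single
inequality with a monomial certifies that one approximation is infinitely
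better than another, so the sequence can be computed term by term. In addition,
one standard lemma replaces the separate codings of Turing reductions in
\cite{dkl}, and the claims on cuts quoted there from \cite{sgr} are not used.

From \cite{dkl} we keep the partial types that produce paths and pseudo limits,
the completion of a field type inside a Scott set, the use of monomials to name
values, and the division into three cases, which comes from \cite{sgr,kkmz}.
Beyond compactness and basic algebra, the proof quotes only quantifier
elimination.

\section{Preliminaries}

Tuples are finite, and $\tp(\bar a)$ is the complete type of $\bar a$ over
$\emptyset$, regarded as a set of G\"odel numbers. We write c.e.\ for
computably enumerable. The theory of nontrivial divisible ordered abelian
groups and the theory of real closed ordered fields are complete and eliminate
quantifiers \cite[Chapter~3]{mar}. In particular, the type of an element over a
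real closed subfield is determined by its order relations with the elements of
that subfield.

\subsection{Scott sets}

For the purposes of computation, a real $r$ is the set $\{q\in\Q\mid q<r\}$.
Every $X\subseteq\omega$ is Turing equivalent to a real, for instance to
$\sum_{n\in X}4^{-n}$. A \emph{tree} is a subset of $2^{<\omega}$ closed under
initial segments, and a \emph{path} through it is an element of $2^\omega$ all
of whose finite initial segments lie in it.

\begin{dfn}
A \emph{Scott set} is a nonempty $S\subseteq\R$ such that
\begin{enumerate}
\item every real computable from finitely many members of $S$ is in $S$;
\item every infinite tree computable in a member of $S$ has a path computable
in a member of $S$.
\end{enumerate}
\end{dfn}

\subsection{Valuation theoretic notions}

Let $G$ be a divisible ordered abelian group and let $0<g\in G$. If
$|h|\le ng$ for some $n\in\N$, put
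\[
[h:g]=\sup\{q\in\Q\mid qg<h\}\in\R .
\]
The set $A_g$ of all these reals is the \emph{archimedean component} of $G$ at
$g$. Inequalities with rational coefficients are read as formulas by clearing
denominators.

\begin{fact}\label{ratio}
(a) The real $[h:g]$ is computable in $\tp(g,h)$. Indeed, either it is
rational, or $q<[h:g]$ is equivalent to $qg<h$ for all $q\in\Q$.

(b) For $r\in\R$, the set $\{qg<x<q'g\mid q,q'\in\Q,\ q<r<q'\}$ is c.e.\ in
$r$. Each finite subset is satisfied by a rational multiple of $g$, and any
realization $h$ has $[h:g]=r$.
\end{fact}

Let $F$ be a real closed field. Its \emph{natural valuation} $v$ is the
valuation whose ring consists of the elements bounded in absolute value by an
integer. Thus $v(a)>v(b)$ means that $n|a|<|b|$ for all $n\in\N$, and $v(a)>0$
means that $a$ is infinitesimal. The value group $vF$ is divisible. The residue
of an element $a$ with $v(a)\ge0$ is identified with the real $[a:1]$, taken in
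$(F,+,<)$. This is the only embedding of the ordered residue field in $\R$. For
$\bar a$ in $F$, we write $\RC(\bar a)$ for the real closure of $\Q(\bar a)$ in
$F$.

Choose positive elements $d_i\in F$ whose values form a $\Q$-basis of $vF$. We
call the finite products $\prod d_i^{q_i}$ with $q_i\in\Q$ the \emph{monomials}
of $F$.

\begin{fact}\label{mon}
(a) The valuation maps the group of monomials isomorphically onto $vF$. In
particular only the monomial $1$ has value $0$, so \emph{every monomial less
than $1$ is infinitesimal}.

(b) The $d_i$ are algebraically independent over $\Q$, because the terms of a
nonzero polynomial in them have distinct values. So there are finitely many
$d_i$ if $F$ has finite transcendence degree.
\end{fact}

\begin{dfn}
A sequence $(a_i)_{i<\omega}$ in $F$ is \emph{pseudo Cauchy} if
$v(a_j-a_i)<v(a_l-a_j)$ whenever $i<j<l$. An element $b$ is a \emph{pseudo
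limit} of it if $v(b-a_i)=v(a_{i+1}-a_i)$ for all $i$.
\end{dfn}

\section{Background on recursively saturated structures}

The next two lemmas are standard in the theory of Scott sets and saturation
developed in \cite{kn,wil,mm}; see also \cite[Section~1]{dklm}. We include
their proofs. In both, $\M$ is a structure in a computable language and
$\tau(x,\bar a)$ is finitely satisfiable in $\M$.

\begin{lem}\label{oracle}
If $\M$ is recursively saturated and $\tau(x,\bar y)$ is c.e.\ in $\tp(\bar b)$
for some $\bar b$ in $\M$, then $\tau(x,\bar a)$ is realized in $\M$.
\end{lem}

\begin{proof}
Fix a machine that enumerates $\tau$ with oracle $\tp(\bar b)$. Consider all
its finite runs, allowing arbitrary answers to the queries. For each run, let
$\theta(\bar z)$ be the conjunction of the formulas answered ``yes'' and the
negations of those answered ``no''. For each formula $\varphi$ output in that
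run, put $\theta(\bar z)\to\varphi(x,\bar y)$ into a set $\tau'$.

We have $\M\models\theta(\bar b)$ exactly when all answers in the run are
correct. So the members of $\tau'(x,\bar a,\bar b)$ with a true premise have as
their conclusions precisely the members of $\tau(x,\bar a)$. Hence
$\tau'(x,\bar a,\bar b)$ is finitely satisfiable and has the same realizations
as $\tau(x,\bar a)$. Now $\tau'$ is c.e., and it becomes computable when its
$n$th member is replaced by the conjunction of the first $n$. Recursive
saturation therefore applies.
\end{proof}

\begin{lem}\label{complete}
Let $S$ be a Scott set. If $\tau(x,\bar y)$ is computable and $\tp(\bar a)$ is
computable in a member of $S$, then $\tau(x,\bar a)$ has a realization $\xi$ in
an elementary extension of $\M$ such that $\tp(\xi,\bar a)$ is computable in a
member of $S$.
\end{lem}

\begin{proof}
List all formulas $\varphi_i(x,\bar y)$ effectively. Put $\sigma\in2^n$ into
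$\mathcal T$ if $\sigma(i)=1$ for all $i<n$ with $\varphi_i\in\tau$, and
\[
\M\models\exists x\,\Big(\bigwedge_{\sigma(i)=1}\varphi_i(x,\bar a)\wedge
\bigwedge_{\sigma(i)=0}\neg\varphi_i(x,\bar a)\Big).
\]
Then $\mathcal T$ is a tree computable in $\tp(\bar a)$, and it is infinite
because $\tau(x,\bar a)$ is finitely satisfiable. So it has a path computable
in a member of $S$. This path defines a finitely satisfiable complete type over
$\bar a$ containing $\tau(x,\bar a)$, and compactness gives $\xi$.
\end{proof}

\section{Recursively saturated value groups}\label{groups}

\begin{prop}\label{lift}
Let $R$ be a recursively saturated real closed field with value group $G$. Then
$G\ne\{0\}$, and the following hold in the language of ordered groups.
\begin{enumerate}[(a)]
\item Every type realized in $G$ is computable in a type realized in $R$.
\item If $\tau(x,\bar y)$ is c.e.\ in a type realized in $R$ and
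$\tau(x,\bar g)$ is finitely satisfiable in $G$, then $\tau(x,\bar g)$ is
realized in $G$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $R$ realizes $\{x>n\mid n\in\N\}$, we have $G\ne\{0\}$. Let $P$ be the
multiplicative group $R^{>0}$ with its order reversed. This is a nontrivial
divisible ordered abelian group, and a formula $\varphi$ about $P$ translates
effectively into a formula $\varphi^*$ about $R$.

Call a tuple $\bar c$ from $P$ \emph{separated} if it satisfies in $R$ all the
conditions
\begin{equation}\label{sep}
\prod_i c_i^{n_i}<1\ \longrightarrow\ \prod_i c_i^{n_i}<\frac1j
\qquad(n_i\in\Z,\ j=1,2,\dots).
\end{equation}
Tuples of monomials are separated, by Fact~\ref{mon}(a). If $\bar c$ is
separated, then $\prod c_i^{n_i}<1$ holds in $R$ if and only if
$\sum n_iv(c_i)>0$. So $\bar c$ in $P$ and $v(\bar c)$ in $G$ have the same
quantifier free type. By quantifier elimination, for every $\varphi$,
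\begin{equation}\label{transfer}
R\models\varphi^*(\bar c)\iff G\models\varphi(v(\bar c)).
\end{equation}

Given $\bar g$ in $G$, let $\bar\mu$ be the tuple of monomials with
$v(\bar\mu)=\bar g$. Applying \eqref{transfer} to $\bar\mu$ proves (a). For
(b), take the formulas $\varphi^*(x,\bar\mu)$ with $\varphi\in\tau$, together
with $x>0$ and the conditions \eqref{sep} for the tuple $(x,\bar\mu)$. This set
is c.e.\ in a type realized in $R$. By \eqref{transfer}, any finite subset is
satisfied by a monomial whose value satisfies the corresponding finite subset
of $\tau(x,\bar g)$. Lemma~\ref{oracle} gives a realization $c\in R$. As
$(c,\bar\mu)$ is separated, $v(c)$ realizes $\tau(x,\bar g)$ by
\eqref{transfer}.
\end{proof}

\section{Recursively saturated real closed fields}

\begin{dfn}[\cite{dkl}]
Let $\bar d$ be a tuple in a real closed field $R$, and let $r\in\R$. A
sequence $(a_i)_{i<\omega}$ in $\RC(\bar d)$ is \emph{computable in $r$} if,
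with oracle $r$, one can compute from $i$ a formula $\theta_i(x,\bar y)$ such
that $a_i$ is the only solution of $\theta_i(x,\bar d)$ in $R$.
\end{dfn}

\begin{theo}[{\cite[Theorem 5.2]{dkl}}]\label{main}
A real closed field $R$, with value group $G$ and residue field $k$ for the
natural valuation, is recursively saturated as an ordered field if and only if
some Scott set $S$ satisfies the following.
\begin{enumerate}[(i)]
\item $G$ is nontrivial and recursively saturated, and $A_g=S$ for all positive
$g\in G$.
\item $k\cong S$ as ordered fields.
\item If a pseudo Cauchy sequence of length $\omega$ lies in a subfield of $R$
of finite transcendence degree over $\Q$ and is computable in a member of $S$,
then it has a pseudo limit in $R$.
\item The type of each tuple from $R$ is computable in a member of $S$.
\end{enumerate}
\end{theo}

The requirement $G\ne\{0\}$ is implicit in \cite{dkl}; without it $R=S=\R$
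would be a counterexample. Under our identification of $k$ with a subfield of
$\R$, condition (ii) says that $k=S$.

\begin{proof}
Assume first that $R$ is recursively saturated. Put $S=k$, so that (ii) holds.
Then
\begin{equation}\label{S}
S=\{r\in\R\mid r\text{ is computable in a type realized in }R\}.
\end{equation}
Here $\subseteq$ is Fact~\ref{ratio}(a), and $\supseteq$ follows from
Fact~\ref{ratio}(b) and Lemma~\ref{oracle}, taking $g=1$ in $(R,+,<)$. In
particular, Lemma~\ref{oracle} and Proposition~\ref{lift}(b) apply to all sets
of formulas that are c.e.\ in a member of $S$.

\smallskip\noindent
(iv) A type realized in $R$ is Turing equivalent to a real, and this real is in
$S$ by \eqref{S}.

\smallskip\noindent
\emph{$S$ is a Scott set.} The first closure condition follows from \eqref{S}
by concatenating tuples. Let $\mathcal T$ be an infinite tree computable in
$r\in S$. Let $I_\sigma$, $\sigma\in2^{<\omega}$, be the closed intervals with
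rational endpoints in the construction of the middle thirds Cantor set. The
formulas
\[
\bigvee_{\sigma\in\mathcal T\cap2^n}x\in I_\sigma\qquad(n<\omega)
\]
form a finitely satisfiable set that is c.e.\ in $r$, so some $c\in R$
satisfies them all. The strings $\sigma$ with $R\models c\in I_\sigma$ form a
path through $\mathcal T$. It is computable in $\tp(c)$, hence in a member of
$S$ by (iv).

\smallskip\noindent
(i) By Proposition~\ref{lift}, $G$ is nontrivial and recursively saturated. Let
$0<g\in G$. Parts (a) of Fact~\ref{ratio} and Proposition~\ref{lift}, with
\eqref{S}, give $A_g\subseteq S$. Parts (b) give $S\subseteq A_g$.

\smallskip\noindent
(iii) Let $(a_i)$ be a pseudo Cauchy sequence in $\RC(\bar d)$ that is
computable in $r\in S$. Using the definitions of the $a_i$, write the
conditions
\[
n\,|x-a_{i+1}|<|a_{i+1}-a_i|\qquad(i,n<\omega)
\]
as a set of formulas over $\bar d$ that is c.e.\ in $r$. Those with $i<j$ are
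satisfied by $a_j$. So some $b\in R$ satisfies them all. Then
$v(b-a_{i+1})>v(a_{i+1}-a_i)$, and hence $v(b-a_i)=v(a_{i+1}-a_i)$, for all
$i$.

\medskip
Conversely, assume that (i)--(iv) hold for a Scott set $S$. Let
$\tau(x,\bar y)$ be computable, with $\tau(x,\bar a)$ finitely satisfiable in
$R$. By (iv) and Lemma~\ref{complete}, it has a realization $\xi$ in an
elementary extension of $R$ such that $\tp(\xi,\bar a)$ is computable in some
$r\in S$. We write $v$ also for the natural valuation of this extension. Let
$K=\RC(\bar a)$. If $\xi\in K$ we are done, so suppose $\xi\notin K$. It
suffices to find $b\in R$ that \emph{makes the same cut in $K$} as $\xi$,
meaning that $b-c$ and $\xi-c$ have the same sign for all $c\in K$. Put
\[
\Delta=\{v(\xi-c)\mid c\in K\}.
\]
Since $b-c=(b-\xi)+(\xi-c)$, the two cuts agree whenever
\begin{equation}\label{close}
v(b-\xi)>\delta\quad\text{for all }\delta\in\Delta .
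\end{equation}

For each $f\in\Z[X,\bar Y]$ and $j\ge1$, take the formula over $\bar a$ that
defines the $j$th smallest root of $f(X,\bar a)$, or $0$ if there is no such
root. Listing these formulas gives a computable sequence $(c_i)_{i<\omega}$
whose range is $K$. By Fact~\ref{mon}(b), the monomials of $K$ have the form
$d_1^{q_1}\cdots d_m^{q_m}$ for fixed $d_1,\dots,d_m\in K$, and we name them by
their exponents. Thus $r$ decides every first order statement about $\xi$,
finitely many $c_i$ and finitely many monomials of $K$.

\medskip\noindent
\textbf{Case 1} (\emph{Immediate}): $\Delta\subseteq vK$, and $\Delta$ has no
maximum.

We compute from $r$ a sequence $(b_n)$ in $K$, starting with $b_0=c_0$. Given
$b_n$, search for an index $i$ and a monomial $\mu<1$ of $K$ such that
\[
|\xi-c_i|<\mu\cdot\min\{|\xi-b_n|,\,|\xi-c_n|\},
\]
and put $b_{n+1}=c_i$. Let $\gamma=\max\{v(\xi-b_n),v(\xi-c_n)\}$. The search
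halts, since some $c_i$ has $v(\xi-c_i)>\gamma$, and then the monomial of value
$\frac12(v(\xi-c_i)-\gamma)$ will do. Whichever pair is found, $\mu$ is
infinitesimal by Fact~\ref{mon}(a), so $v(\xi-b_{n+1})>\gamma$.

Hence the values $\gamma_n=v(\xi-b_n)$ are strictly increasing and cofinal in
$\Delta$. It follows that $v(b_l-b_n)=\gamma_n$ for $l>n$, so $(b_n)$ is pseudo
Cauchy. By (iii) it has a pseudo limit $b\in R$. From
$v(b-b_n)=\gamma_n=v(\xi-b_n)$ we get $v(b-\xi)\ge\gamma_n$ for all $n$, which
gives \eqref{close}.

\medskip\noindent
\textbf{Case 2} (\emph{Residue transcendental}): $\Delta\subseteq vK$, and
$\Delta$ has a maximum.

Write the maximum as $v(\xi-c)=v(e)$ with $c,e\in K$, and let
$\eta=(\xi-c)/e$. By Fact~\ref{ratio}(a), the residue of $\eta$ is computable
in $\tp(\eta)$, hence in $r$. So it lies in $S$, and by (ii) it is the residue
of some $u\in R$. For $b=c+eu$ we have $v(b-\xi)=v(e)+v(u-\eta)>v(e)$, which is
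\eqref{close}.

\medskip\noindent
\textbf{Case 3} (\emph{Group transcendental}): $v(\xi-c)\notin vK$ for some
$c\in K$.

Let $\eta=|\xi-c|$. As $v(\eta)\notin vK$, the cut of $v(\eta)$ in $vK$ is
described by
\[
\{y>v(\mu)\mid\eta<\mu\}\ \cup\ \{y<v(\mu)\mid\eta>\mu\},
\]
where $\mu$ ranges over the monomials of $K$. This is a set of group formulas
over $v(d_1),\dots,v(d_m)$ that is c.e.\ in $r$. It is finitely satisfiable in
$G$, which is dense without endpoints. By (i) and Fact~\ref{ratio}(a), $r$ is
computable in a type realized in $G$. So Lemma~\ref{oracle}, applied to $G$,
gives a positive $u\in R$ such that $v(u)$ realizes the set.

For positive $e\in K$, the value $v(e)$ is now strictly below both $v(u)$ and
$v(\eta)$, or strictly above both. Accordingly $e$ is strictly above both $u$
and $\eta$, or strictly below both. So $u$ and $\eta$ make the same cut in $K$.
Take $b=c+u$ if $\xi>c$, and $b=c-u$ otherwise.

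\medskip
In every case $b$ makes the same cut in $K$ as $\xi$, and so it realizes
$\tau(x,\bar a)$ in $R$.
\end{proof}

The arXiv version of \cite{dkl} leaves open whether (iv) is a consequence of
(i)--(iii). An easy example, for which we claim no priority, shows that it is
not. Let $G$ and $S$ be the value group and residue field of a countable
recursively saturated real closed field. The Hahn field $S((G))$ is real closed
with the same value group and residue field, and all its pseudo Cauchy
sequences have pseudo limits (see \cite[Chapter~1]{book}). So it satisfies
(i)--(iii). Fix a positive infinitesimal $t=t^g$ in it, and for
$X\subseteq\omega$ let $s_X=\sum_{n\in X}t^n$. Then
\[
n\in X\iff s_X-\sum_{i\in X,\ i<n}t^i>\tfrac12t^n ,
\]
so $X$ is computable in $\tp(t,s_X)$. Since $X$ is arbitrary and $S$ is
countable, (iv) fails.

\end{document}
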